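\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Cov}{\mathrm{Cov}}
\def\e{\varepsilon}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\cX{{\cal X}}
\def\ckl{\mathbb{C}^{(k)}_\ell}

\title{\bf Tur\'an numbers of long linear cycles\\ on any number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi and Jiang found the Tur\'an number of the $k$-uniform linear cycle $\ckl$ for $k\geq5$ and $n$ very large in terms of $k$ and $\ell$. For every $k\geq3$ and $\ell\geq\ell_0(k)$ we remove the condition on $n$. For each $n\geq(k-1)\ell$, an extremal family is either the family of F\"uredi and Jiang, or consists of the $k$-sets having at least $j$ elements in a fixed set of size $(j-1)\ell-1$, or is a clique on $(k-1)\ell-1$ vertices with a tail. The tail is a second clique unless $n-(k-1)\ell=O(\sqrt\ell)$. In that window it solves an auxiliary problem which contains the Erd\H{o}s--S\'os problem on singleton intersections. The main tool is a sharp inequality for a trimmed sum of independent, identically distributed random variables, which we prove by polynomial interpolation.
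\end{abstract}

\section{Introduction}

Fractional covers turn extremal problems about large matchings into inequalities for sums of independent random variables~\cite{AFH,LMS}. This approach recently gave the Erd\H{o}s Matching Conjecture for large matchings~\cite{CSW}. Here we apply it to long linear cycles. The relevant statistic is a sum whose two largest terms are halved. We find its largest possible tail probability, and use it to extend the theorem of F\"uredi and Jiang~\cite{FJ} to every number of vertices and every uniformity. In contrast with matchings, the constructions lying between the star and the clique can be extremal.

Sections~\ref{s:def} and~\ref{s:con} contain the definitions and the constructions. Section~\ref{s:prev} reviews earlier work and Section~\ref{s:main} states the results. The inequality is proved in Sections~\ref{s:int} and~\ref{s:max}, and it is applied to cycles in Sections~\ref{s:stab} and~\ref{s:proof}.

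\section{Definitions: paths, cycles, full families}\label{s:def}

Throughout, $k\geq3$ is fixed and implied constants depend only on $k$. A {\it linear path} of length $m$ is a list of $m$ sets of size $k$ in which consecutive sets share one vertex and other pairs are disjoint. Its {\it ends} are two specified vertices of degree one, in the first and in the last edge. The {\it linear cycle} $\ckl$ is the cyclic version with $\ell$ edges; it has $(k-1)\ell$ vertices. All paths and cycles in $k$-graphs are linear, and their vertices of degree two are called {\it joints}. We write $\ex_k(n,H)$ for the largest size of an $H$-free family $\cF\subseteq\binom{[n]}k$.

Let $\partial\cF$ be the family of $(k-1)$-subsets of edges of $\cF$. We call $\cF$ {\it $D$-full} if each member of $\partial\cF$ lies in at least $D$ edges. The following facts are essentially from~\cite[Section~3]{KMV}.

\begin{proposition}\label{full}
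{\rm(a)} Every $\cF$ has a $D$-full subfamily of size at least $|\cF|-D|\partial\cF|$.

{\rm(b)} Let $\cF$ be $D$-full. If $X$ lies in an edge and $|Y|<D$, then some edge $F\supseteq X$ has $(F\setminus X)\cap Y=\emptyset$. Two vertices of a common edge are the ends of a path of every length up to $D/k$.

{\rm(c)} If $\ckl\not\subseteq\cF$, then $|\cF|\leq k\ell|\partial\cF|$.
\end{proposition}
\begin{proof}
For (a), repeatedly delete all edges through a $(k-1)$-set of degree less than $D$. For (b), replace the unwanted vertices one at a time. To lengthen a path, take an edge with joints or ends $x,y$ and a third vertex $z$, and replace it by new edges through $\{x,z\}$ and $\{z,y\}$. Part (c) follows from (a), because a nonempty $k\ell$-full family contains $\ckl$~\cite{KMV}.
\end{proof}

\section{Three constructions}\label{s:con}

Let $n\geq(k-1)\ell$ and $t=\lfloor(\ell-1)/2\rfloor$. Put $a_1=t$, and $a_j=(j-1)\ell-1$ for $2\leq j\leq k$. For $A\subseteq[n]$ let
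$$\cA_j(A)=\Big\{F\in\binom{[n]}k:|F\cap A|\geq j\Big\}.$$

A family of {\it type $1$} is $\cA_1(A)$ with $|A|=t$, to which we add, for even $\ell$, all $k$-sets outside $A$ through a fixed pair. This is the $\ckl$-free family of~\cite{FJ}. Its size is
$$f_1=\binom nk-\binom{n-t}k+\begin{cases}0&\ell\text{ odd},\\ \binom{n-t-2}{k-2}&\ell\text{ even}.\end{cases}$$

For $3\leq j\leq k-1$, a family of {\it type $j$} is $\cA_j(A)$ with $|A|=a_j$. Its size is
$$f_j=\sum_{i\geq j}\binom{a_j}i\binom{n-a_j}{k-i}.$$
It is $\ckl$-free, since the edges of a copy of $\ckl$ satisfy $\sum|F\cap A|\leq|A|+\ell<j\ell$.

Let $A,B$ be disjoint sets. A {\it bridge} is a path of length at least two whose ends are in $A$ and whose other vertices are in $B$. A {\it tail} on $(A,B)$ is a $k$-graph on $A\cup B$ with no bridge and with at most one vertex of $A$ in each edge. Let $g(a,b)$ be the largest size of a tail with $|A|=a$ and $|B|=b$. For $n<k\ell$, a family of {\it type $k$} is the union of $\binom Ak$, where $|A|=a_k$, and a largest tail on $(A,[n]\setminus A)$. Its size is
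$$f_k=\binom{a_k}k+g(a_k,n-a_k).$$
A copy of $\ckl$ in this family would use an edge of the tail, and so it would have a joint outside $A$. Following the cycle from that joint in both directions until it meets $A$, we would find a bridge. So the family is $\ckl$-free. For $n\geq k\ell$ we put $f_k=0$.

Let $\sigma(b)$ be the largest size of a $(k-1)$-graph on $b$ vertices in which no two edges meet in exactly one vertex.

\begin{proposition}\label{tail}
We have $a\sigma(b)\leq g(a,b)\leq a\sigma(b)+\binom{b+1}k$. There is $C=C(k)$ such that $g(a,b)=\binom{b+1}k$ for $b\geq C\sqrt a$. In that case the largest tails are the cliques on $B\cup\{x\}$ with $x\in A$.
\end{proposition}
\begin{proof}
For the lower bound, join every vertex of $A$ to every edge of an extremal $(k-1)$-graph on $B$. Now let $\cG$ be a tail. Let $\cS$ and $\cH$ consist of the $(k-1)$-subsets of $B$ that form an edge with at least one, respectively at least two, vertices of $A$. There is no bridge of length two, so no member of $\cH$ meets a member of $\cS$ in exactly one vertex. Hence $|\cH|\leq\sigma(b)$, all vertex degrees in $\cH$ are $O(b^{k-3})$, and
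\begin{equation}\label{eq:tail}
\text{at most $a|\cH|+|\cS|=O(ab^{k-2}+b^{k-1})$ edges meet $A$.}
\end{equation}
This gives the upper bound.

Let $b\geq C\sqrt a$. Call $u\in B$ {\it good} if it lies in at least $\frac34\binom b{k-1}$ edges inside $B$, and let $z$ vertices of $B$ be not good. By averaging, two good vertices are the ends of a path of length two in $B$ that otherwise avoids any $2k$ given vertices. So if $F\in\cH$ and $F'\in\cS$ both contain good vertices, then $|F\cap F'|\geq2$. It follows that $|\cH|=O((z+1)b^{k-3})$. Also $\Omega(zb^{k-1})$ of the $k$-subsets of $B$ are missing, and if $z=0$ and $\cH\neq\emptyset$ then $|\cS|=O(b^{k-3})$. Thus $\cH\neq\emptyset$ implies
$$|\cG|\leq\binom{b+1}k-\Omega((z+1)b^{k-1})+O(a(z+1)b^{k-3})<\binom{b+1}k.$$
If $\cH=\emptyset$, then $|\cG|\leq\binom{b+1}k$. In case of equality each $(k-1)$-subset of $B$ is joined to one vertex of $A$. Two such sets meeting in one vertex are joined to the same vertex, and hence all are.
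\end{proof}

\section{Some previous results}\label{s:prev}

F\"uredi and Jiang~\cite{FJ} proved that $\ex_k(n,\ckl)=f_1$ for $k\geq5$ and $n\geq n_0(k,\ell)$. The case $\ell=3$ goes back to Frankl and F\"uredi~\cite{FF}. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} extended the result to $k\geq3$, with a different answer for $(k,\ell)=(3,4)$. Keller and Lifshitz~\cite{KL} treated expansions of a fixed graph for $C<k<n/C$. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} obtained exact results for expansions of bounded degree graphs with $\ell$ edges when $C\leq k\leq n/(C\ell)$, where $C$ is a large constant. In these ranges the extremal families are star-like. At the other end, Glebov, Person and Weps~\cite{GPW} solved the spanning case $n=(k-1)\ell$ for large $\ell$.

To determine $\sigma(b)$ is a problem of Erd\H{o}s and S\'os. Frankl~\cite{Frankl} showed that $\sigma(b)=\binom{b-2}{k-3}$ for $k\geq5$ and large $b$. See Linz~\cite{Linz} for recent progress on small $b$.

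On the probabilistic side, Vlassis and Thomas~\cite{VT} proved that a statistic of Gaffke~\cite{Gaffke} gives a valid test for the means of nonnegative variables. This led to proofs of Feige's conjecture~\cite{Fu,NW}, and Ling~\cite{Ling} then proved Samuels' conjecture. Chi, Sun and Wang~\cite{CSW} found the largest tail probability of a sum of $k$ nonnegative i.i.d.\ variables with given mean, confirming a conjecture of {\L}uczak, Mieczkowska and \v{S}ileikis~\cite{LMS}. There only two laws are ever extremal.

\section{Main results}\label{s:main}

\begin{theorem}[Main result]\label{main}
For every $k\geq3$ there is $\ell_0$ such that for all $\ell\geq\ell_0$ and all $n\geq(k-1)\ell$,
$$\ex_k(n,\ckl)=\max\{f_1,f_3,f_4,\ldots,f_k\}.$$
The extremal families are exactly the families of those types $j$ for which $f_j$ is largest.
\end{theorem}

By Proposition~\ref{tail}, $f_k=\binom{a_k}k+\binom{n-a_k+1}k$ for $(k-1)\ell+C\sqrt{k\ell}\leq n<k\ell$. For $k=3$ the theorem says that the F\"uredi--Jiang formula takes over at $n=(x+o(1))\ell$, where $x\approx2.58$ solves $8+(x-2)^3=x^3-(x-\frac12)^3$. The intermediate types are needed in general. For $k=10$ and $n\sim9.85\,\ell$, types $1$, $9$ and $10$ have densities about $0.406$, $0.414$ and $0.406$.

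For a real vector with coordinates $x_1\geq x_2\geq\dots\geq x_k$, put
$$T(x)=\tfrac12x_1+\tfrac12x_2+x_3+\dots+x_k,$$
and extend $T$ symmetrically. Let $c_1=\frac12$, and $c_j=j-1$ for $2\leq j\leq k$. For $0<\mu\leq\frac1{k-1}$ put
$$q_j=q_j(\mu)=\Pr\big(\Bin(k,c_j\mu)\geq j\big),\qquad M=M(\mu)=\max_{1\leq j\leq k}q_j .$$

\begin{theorem}\label{ineq}
Let $k\geq3$ and $0<\mu<\frac1{k-1}$. If $X_1,\dots,X_k$ are nonnegative i.i.d.\ random variables with mean at most $\mu$, then
$$\Pr\big(T(X_1,\dots,X_k)\geq1\big)\leq M(\mu).$$
Equality holds if and only if $X_1$ has mean $\mu$ and takes only the values $0$ and $1/c_j$, for some $j$ with $q_j=M$.
\end{theorem}

\section{The interpolation method}\label{s:int}

We attach to each vector $y$ a number $K(y)$ that will bound the probability of an event containing $y$. Gaffke's statistic is used in this way in~\cite{Fu,NW}. It is too large for us when $\mu>1/k$, so we refine it. Our argument conditions on all coordinates but one; compare the leave-one-out tests of~\cite{LOO}.

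Let $y\in[-1,\infty)^k$ have a positive coordinate. Let $b_1>\dots>b_J$ be its distinct positive values. Put $s_l=-1/b_l$, $s_{J+1}=-\infty$ and
$$W(s)=W_y(s)=\prod_i(1+sy_i).$$

\begin{lemma}\label{poly}
For $1\leq p\leq J$ there is a unique polynomial $P_p$ such that, for some reals $\omega_l$,
$$P_p'=W\sum_{l\leq p}\frac{\omega_l}{1+sb_l},\qquad P_p(s_1)=\dots=P_p(s_p)=0,\qquad P_p(1)=1.$$
All $\omega_l$ are positive, $P_p$ has the sign of $W$ on $(s_{p+1},1)$, and $P_1(0)>\dots>P_J(0)$.
\end{lemma}
\begin{proof}
The first two conditions have a nonzero solution $P$. By Rolle's theorem the sum $\sum\omega_l/(1+sb_l)$ vanishes in each of the $p-1$ gaps between its poles. Its numerator has degree at most $p-1$, so these are all its zeros, and the $\omega_l$ are nonzero and of one sign. Hence $P(1)\neq0$, which gives existence and uniqueness. The sum passes from $+\infty$ to $-\infty$ in each gap and is negative to the left of $s_p$. This gives the sign of $P_p$.

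The difference $\Delta=P_p-P_{p+1}$ satisfies $\Delta'=W\sum_{l\leq p+1}\tilde\omega_l/(1+sb_l)$ with $\tilde\omega_{p+1}<0$. It vanishes at $s_p,\dots,s_1,1$. So the sum has one simple zero in each of the $p$ gaps between these points, and no other zero. It is therefore negative on $(s_{p+1},s_p)$, and we get in turn $\tilde\omega_p,\dots,\tilde\omega_1>0$. Thus $\Delta$ first increases and then decreases on $(s_1,1)$, and $\Delta(0)>0$.
\end{proof}

Define $K_p(y)=P_p(0)$ and $K(y)=K_J(y)$. If $z$ is $y$ with one largest coordinate removed, then
\begin{equation}\label{eq:K1}
K(y)\leq K_1(y)=\int_{s_1}^0W_z\Big/\int_{s_1}^1W_z .
\end{equation}
For $0<\tau<1$ we have
\begin{equation}\label{eq:scale}
K(\tau y)=P_J(0)/P_J(\tau)>K(y).
\end{equation}
The function $K$ is upper semicontinuous. Indeed, for a sequence tending to $y$, bound $K$ by $K_p$, where $p$ counts the positive values that stay away from $0$. The $\omega_l$ are bounded because $\int_0^1P_p'\leq1$. By uniqueness, every limit of these polynomials is the polynomial $P_J$ of $y$.

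Now let $K(y)\leq\alpha<1$, and let $p$ be least with $K_p(y)\leq\alpha$. Let $c(s)$ be a step function that equals $\alpha$ on $(0,1)$ and $\alpha-1$ on $(s_1,0)$, is constant on $(s_{l+1},s_l)$ for $l<p$, and vanishes elsewhere. Put $\cL(f)=\int cf$. If a polynomial $R$ vanishes at $s_1,\dots,s_l$, then
\begin{equation}\label{eq:parts}
\int_{s_l}^1cR'=\alpha R(1)-R(0).
\end{equation}
We choose the constants on $(s_{l+1},s_l)$, for $l=p-1,\dots,1$ in turn, so that $\cL(P_l')=0$. Let
$$h(x)=h_y(x)=\cL\Big(\frac W{1+sx}\Big).$$
Then $h(b_l)=0$ for $l<p$, and $\omega_ph(b_p)=\cL(P_p')=\alpha-K_p(y)\geq0$.

\begin{lemma}\label{sign}
We have $cW<0$ on $(s_p,0)$ apart from the points $s_l$. Hence $h$ is strictly decreasing on $[-1,b_p]$, and it is nonnegative and nonincreasing on the set of coordinates of $y$.
\end{lemma}
\begin{proof}
For the first assertion we may assume $p\geq2$. Let $U=W/\prod_{l<p}(1+sb_l)$. The function $cU$ has constant sign on each of the $p+1$ intervals cut out by $s_p,\dots,s_1,0,1$. It is orthogonal to the polynomials of degree at most $p-2$, so it changes sign at least $p-1$ times. By~\eqref{eq:parts}, $\int_{s_p}^{s_{p-1}}cP_{p-1}'=K_{p-1}(y)-\alpha>0$. So $cW<0$ on the leftmost interval, and $cU$ has sign $(-1)^p$ there. Since $cU>0$ on $(0,1)$, it changes sign exactly $p$ times. This is the first assertion. For $x<x'\leq b_p$, the function $\frac1{1+sx}-\frac1{1+sx'}$ has the sign of $s$ on $(s_p,1)$, and the rest follows.
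\end{proof}

\begin{lemma}[The exchange lemma]\label{exchange}
Let $y=(v,x)$ and $\hat y=(v,\hat x)$, where $x<0<\hat x$ and $K(y),K(\hat y)\leq\alpha$. Then $h_y(x)\leq h_{\hat y}(\hat x)$.
\end{lemma}
\begin{proof}
We mark the objects belonging to $\hat y$ with hats. We must show $\cL(W_v)\leq\hat\cL(W_v)$. Suppose that a polynomial $R$ vanishes at some $s^*<0$ and at all zeros of $W_v$ in $(s^*,0)$, and that $R'W_v\geq0$ to the left of $s^*$. Integrating as in~\eqref{eq:parts} and using Lemma~\ref{sign}, we get
\begin{equation}\label{eq:R}
\cL(R')\leq\alpha R(1)-R(0).
\end{equation}

We first show that $\hat x\leq\hat b_{\hat p}$. Otherwise~\eqref{eq:R} applies to $R=\hat P_{\hat p-1}$ with $s^*=\hat s_{\hat p-1}$, and gives $\cL(R')<0$. But $R'$ is a positive combination of $W_v$ and of polynomials $W_v\frac{1+s\hat x}{1+sb}$, where $b$ is a positive coordinate of $v$. Here $\cL(W_v)=h(x)\geq0$ and
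$$\cL\Big(W_v\frac{1+s\hat x}{1+sb}\Big)=h(b)+\frac{\hat x-x}{b-x}\big(h(x)-h(b)\big)\geq0,$$
a contradiction.

So $\hat b_1,\dots,\hat b_{\hat p-1}$ are coordinates of $v$ exceeding $\hat x$. There is a nonzero polynomial $R$ vanishing at $\hat s_1,\dots,\hat s_{\hat p}$ with $R'=W_v\big(d_0+\sum_{l<\hat p}d_l/(1+s\hat b_l)\big)$. As before, the bracket has one zero in each gap and no other zero. So we may take $d_0=1$ and all $d_l>0$, and the bracket is positive to the left of $\hat s_{\hat p}$. For $b=\hat b_l$ with $l<\hat p$ we have
$$\cL\Big(\frac{W_v}{1+sb}\Big)=\frac{bh(b)-xh(x)}{b-x}\geq0,\qquad
\hat\cL\Big(\frac{W_v}{1+sb}\Big)=\frac{-\hat x\,\hat h(\hat x)}{b-\hat x}\leq0 .$$
Hence $\cL(W_v)\leq\cL(R')\leq\alpha R(1)-R(0)=\hat\cL(R')\leq\hat\cL(W_v)$.
\end{proof}

We also need the dependence of $K$ on the negative coordinates. Take $\alpha=K(y)$ and $P=P_J$. Then $p=J$ and $h(b_l)=0$ for all $l$. If $\hat y$ differs from $y$ only in negative coordinates, then~\eqref{eq:parts} gives
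\begin{equation}\label{eq:neg}
K(\hat y)-K(y)=-\cL\Big((\hat W-W)\sum_l\frac{\hat\omega_l}{1+sb_l}\Big).
\end{equation}
So $\partial K/\partial y_i=-\nu(y_i)$ for $-1<y_i<0$, where
\begin{equation}\label{eq:nu}
\nu(x)=\cL\Big(\frac{sP'}{1+sx}\Big)=\int_0^1\frac{\alpha(1-P)}{(1+sx)^2}\,ds+\int_{s_J}^0\frac{-cP}{(1+sx)^2}\,ds .
\end{equation}
By Lemmas~\ref{poly} and~\ref{sign}, $\nu$ is positive and convex on $(-1,0]$.

Finally, let $E_0,\dots,E_k$ be independent standard exponential variables and $Z=\sum_{i\geq1}y_iE_i-E_0$. Gaffke's statistic is $G(y)=\Pr(Z\leq0)$.

\begin{lemma}\label{gaffke}
We have $K(y)\leq G(y)$, with equality if $y$ has no coordinate in $(-1,0)$.
\end{lemma}
\begin{proof}
Write $W=\Pi N$, where $\Pi$ collects the positive and $N$ the negative coordinates. Take partial fractions,
$$\E e^{-sZ}=\frac1{(1-s)N\Pi}=\frac Q\Pi+\frac{Q^*}{(1-s)N}.$$
The last term is $\E(e^{-sZ};Z<0)$. So $R=Q^*\Pi=1-(1-s)NQ$ satisfies $R(0)=G(y)$ and $\deg R\leq\deg W$. By Rolle's theorem, $R'$ has $\deg N$ zeros interlacing those of $(1-s)N$. Hence $R$ is the polynomial $P_J$ of a vector obtained from $y$ by decreasing negative coordinates within $[-1,0)$. Since $\nu>0$, the lemma follows.
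\end{proof}

\section{Extremal vectors take two values}\label{s:max}

Put $\eta=1/\mu-k+1>0$. The substitution $y_i=x_i/\mu-1$ turns the condition $T(x)\geq1$ into $T(y)\geq\eta$. Let $\cE=\{y\in[-1,\infty)^k:T(y)\geq\eta\}$. Let $y^{(j)}$ have $j$ coordinates equal to $\beta_j=1/(c_j\mu)-1$ and the others equal to $-1$. Then $T(y^{(j)})=\eta$, and the beta integral~\eqref{eq:K1} gives $K(y^{(j)})=q_j$.

\begin{theorem}\label{maxK}
Let $\eta\geq\frac12$. Then $K\leq M$ on $\cE$, and equality holds only at the permutations of the vectors $y^{(j)}$ with $q_j=M$.
\end{theorem}

The proof takes several steps. We list coordinates in decreasing order.

\begin{lemma}\label{binom}
{\rm(a)} $q_2<q_1$. \ {\rm(b)} If $\eta=\frac12$, then $q_j<q_k$ for all $j<k$. \ {\rm(c)} If $\frac12\leq\eta\leq1$, then $q_1<\frac12$ and $M>1/(1+2\eta)$.
\end{lemma}
\begin{proof}
(a) Let $X\sim\Bin(k,\mu)$. Then $q_1=\E(1-2^{-X})$, so $q_1-q_2=\frac12\Pr(X=1)-\sum_{i\geq2}2^{-i}\Pr(X=i)$. This is positive, since $\Pr(X=i)\leq\Pr(X=1)$ for $i\geq2$.

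(b) For $\eta\leq1$, the number $1/q_k=(1+\frac\eta{k-1})^k$ decreases with $k$. At $\eta=\frac12$ we get $1-q_1=q_k\geq0.512$. Let $2\leq j<k$ and $r=k-j$. By the beta integral, $q_{j+1}-q_j$ has the sign of
$$\frac r{r+1/2}\int_0^1\Big(1+\frac x{j-1}\Big)^j\Big(1-\frac x{r+1/2}\Big)^{r-1}dx-1\ \geq\ \int_0^1(\phi-\phi')-1=\int_0^1\phi-\phi(1),$$
where $\phi(x)=e^x(1-\frac x{r+1/2})^r$. Since $\phi'/\phi=\frac{1/2-x}{r+1/2-x}$, the function $\phi$ is unimodal on $[0,1]$ and $\phi(1)<\phi(0)$. So $q_{j+1}>q_j$.

(c) The first part follows from (b), as $q_1$ decreases with $\eta$. By convexity in $\eta$, we have $1/q_k<1+2\eta$ for $\eta\leq0.6$ when $k=3$, and for $\eta\leq0.8$ when $k\geq4$. For $k\geq4$ and $\eta\leq1$ we have $q_1\geq1-e^{-1/2}>1/2.6$. For $k=3$ we have $q_1>1/2.2$ when $\eta\leq0.7$, and $q_1>1/2.4$ when $\eta\leq1$.
\end{proof}

\begin{lemma}\label{tie}
If $T(y)=\eta$ and $y_1=y_2$, then $K(y)\leq M$, with equality only at some $y^{(j)}$.
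\end{lemma}
\begin{proof}
The vector $z=(y_2,\dots,y_k)$ has sum $\eta$. Choose $z\in[-1,\infty)^{k-1}$ with this sum so as to maximize the ratio in~\eqref{eq:K1}, where $s_1=-1/\max z$. Let $\alpha$ be the maximum, and write $\cL=\alpha\int_0^1-(1-\alpha)\int_{s_1}^0$. Then $\cL(W_z)$, as a function of $z$, attains its minimum $0$ at this vector.

Let $\beta=\max z$ occur $a$ times, and suppose that $z$ has a coordinate $x\in(-1,\beta)$. Replace each $\beta$ by $\beta-\tau$ and replace $x$ by $x+a\tau$. The first derivative at $\tau=0$ vanishes, which says that
$$\cL\Big(\frac{s^2W_z}{(1+s\beta)(1+sx)}\Big)=0.$$
For $a\geq2$ the second derivative is then $a(a-1)\cL(s^2W_z/(1+s\beta)^2)$. It is negative, because $\frac{1+sx}{1+s\beta}-1$ has the sign of $-s$. For $a=1$ only the term from the moving limit $s_1$ remains. It equals $-(1-\alpha)\beta^{-3}\prod_{z_i\neq\beta}(1-z_i/\beta)<0$. Both cases contradict minimality. So $z$ takes only the values $\beta$ and $-1$, and the ratio is some $q_j$.
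\end{proof}

\begin{lemma}\label{one}
Let $T(y)=\eta$ and $y_2\leq0$. If $\eta\geq1$, then $G(y)\leq q_1$. If $\frac12\leq\eta\leq1$, then $K(y)\leq M$. In both cases equality forces $y=y^{(1)}$.
\end{lemma}
\begin{proof}
Write $b=y_1$, $\gamma_i=-y_i$ for $i\geq2$, and $\Gamma=\sum\gamma_i\leq k-1$. Then
\begin{equation}\label{eq:b}
b=2\eta+2\Gamma-\gamma_2\geq2\eta+\tfrac{2k-3}{k-1}\Gamma .
\end{equation}
The right side equals $\beta_1$ at $\Gamma=k-1$. If $\eta\geq1$, it is at least $(1+\Gamma)\beta_1/k$, with equality only at $\Gamma=k-1$. By the AM--GM inequality,
$$1-G(y)=\frac b{b+1}\prod_i\frac b{b+\gamma_i}\geq\Big(1+\frac{1+\Gamma}{kb}\Big)^{-k}\geq1-q_1 .$$

Let $\frac12\leq\eta\leq1$ and $\kappa=\min\{2\eta,(1-q_1)/q_1\}$, so $\kappa\geq1$. The function $b^*(x)=1/\big((1+1/\kappa)^{1/(x+1)}-1\big)$ is convex, with $b^*(0)=\kappa\leq2\eta$ and $b^*(k-1)\leq\beta_1$. So $b\geq b^*(\Gamma)$ by~\eqref{eq:b}. For $0\leq s\leq1/b$ we can therefore define $s^*\in[s,1]$ by
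$$1-(1-s^*)^{\Gamma+1}=\kappa\big((1+s)^{\Gamma+1}-1\big).$$
Write $N(s)=\prod(1-\gamma_is)=(1-s)^\Gamma e^{\phi(s)}$. The power series of $\phi$ has nonnegative coefficients, so $\phi(-s)\leq\phi(s^*)$. Substituting $s^*$ for $s$ gives $\kappa\int_0^{1/b}N(-s)\,ds\leq\int_0^1N$. Thus $K(y)\leq1/(1+\kappa)\leq M$ by Lemma~\ref{binom}(c). Equality requires $\kappa<2\eta$ and $b=b^*(\Gamma)$, and hence $\Gamma=k-1$.
\end{proof}

We use the following theorem of Ball~\cite{Ball}; see~\cite[Section~2.5]{BGVV} for functions that are not even. If $F$ is an integrable log-concave function on $\mathbb R^2$ with $F(0)>0$, then $x\mapsto\big(\int_0^\infty F(\tau x)\,d\tau\big)^{-1}$ is convex.

\begin{proof}[Proof of Theorem~\ref{maxK}]
By~\eqref{eq:scale} and semicontinuity, $K$ attains its maximum over $\cE$, and does so only on the compact set $\{T=\eta\}$. By Lemmas~\ref{gaffke}, \ref{tie} and~\ref{one}, it suffices to rule out a maximizer with $y_1>y_2>0$.

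When $y_2>0$, zero coordinates affect none of $K$, $G$ and $T$, and we discard them. Let $k'$ coordinates remain, of which $r$ equal $-1$. Call the other coordinates {\it free}. If equal free coordinates are moved together, then $K$ and $G$ are smooth and $T$ is linear, so Lagrange's rule applies.

We begin with some facts about $G$. The density $f$ of $Z$ is log-concave. Let
$$m(x)=\int_0^\infty f(-x\tau)e^{-\tau}d\tau$$
be the density at $0$ of $Z+xE$, where $E$ is a further exponential variable. By Ball's theorem, $1/m$ is convex. Differentiation gives, for $i\neq i'$,
\begin{equation}\label{eq:dG}
\partial_iG=-m(y_i),\qquad\partial_i^2G=-2m'(y_i),\qquad\partial_i\partial_{i'}G=-m[y_i,y_{i'}],
\end{equation}
where brackets denote the divided difference. With $y_0=-1$ we have $m(y_i)=m(0)\,\E(E_i\mid Z=0)$. Given $Z=0$, the sum of the $k'+1$ exponentials has the gamma law of shape $k'$. Hence $\sum_{i\geq0}y_im(y_i)=0$ and $\sum_{i\geq0}m(y_i)=k'm(0)$. If $dG=-\lambda\,dT$ in the free directions, these two identities give
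\begin{equation}\label{eq:m}
m(-1)=\lambda\,\frac{r+\eta}{r+1},\qquad m(0)=\lambda\,\frac{k'-1+\eta}{k'} .
\end{equation}

\medskip\noindent{\bf Claim 1.} If $\eta\geq1$, no maximizer of $K$ has a coordinate in $(-1,0)$.

\smallskip
Consider a maximizer of $G$ on $\{T=\eta\}$. If $y_2\leq0$, it is $y^{(1)}$ by Lemma~\ref{one}. Otherwise $m(-1),m(0)\geq\lambda$ by~\eqref{eq:m}, while a coordinate $x\in(-1,0)$ would have $m(x)=\lambda$. By convexity of $1/m$, the function $m$ would be constant on $[-1,0]$. This is impossible, since $m$ is analytic on $(-\infty,0)$ and tends to $0$ at $-\infty$. So no maximizer of $G$ has a coordinate in $(-1,0)$. By Lemma~\ref{gaffke}, $K$ and $G$ have the same maximizers. This proves Claim~1.

\smallskip
From now on $y$ is a maximizer of $K$ with $y_1>y_2>0$. Let $\alpha=K(y)$ and $P=P_J$, and let $dK=-\lambda\,dT$ in the free directions.

\medskip\noindent{\bf Claim 2.} If $\eta<1$, at most one coordinate of $y$ lies in $(-1,0)$.

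\smallskip
Move every coordinate with velocity $1+y_i$, and denote derivatives by dots. Then $\dot K=-\lambda(k'-1+\eta)$, and each zero $s$ of $W$ moves with velocity $-s(1-s)$. So $R=\dot P-s(1-s)P'$ vanishes at $1,s_1,\dots,s_J$, it has $R(0)=\dot K$, and $R'$ is divisible by $W/\prod_l(1+sb_l)$. The polynomial $R'-(k'+1)sP'$ has the same divisor and has degree less than $k'$. It is thus a combination of the $W/(1+sb_l)$, which $\cL$ annihilates. By~\eqref{eq:parts} and~\eqref{eq:nu},
$$(k'+1)\nu(0)=\cL(R')=\lambda(k'-1+\eta).$$
Hence $\nu(0)<\lambda$. A coordinate $x\in(-1,0)$ has $\nu(x)=\lambda$. By convexity there is only one such value, and $\nu'(x)<0$. If it occurs twice, replace the two copies by $x\pm\tau$. By~\eqref{eq:neg}, this increases $K$ by $-\tau^2\nu'(x)+o(\tau^2)$, a contradiction. This proves Claim~2.

\medskip\noindent{\bf Claim 3.} If $\eta<1$, no coordinate of $y$ lies in $(-1,0)$.

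\smallskip
Suppose that $-\gamma$ is such a coordinate. Let $b_l$ occur $n_l$ times, let $e_1=e_2=\frac12$, and let $e_l=0$ for $l>2$. Put $\rho=r+\eta$ and $\Pi=\prod(1+sb_l)^{n_l}$.

We let the $b_l$ and a new parameter $\zeta$ vary near their present values and near $1$. Let $P$ be the polynomial of degree at most $k'$ such that $P(0)=\alpha$, $\Pi$ divides $P$, and $(1-\zeta s)^{r+1}$ divides $P-1$. At the starting point it is $P_J$. Nearby,
\begin{equation}\label{eq:Pp}
P'=\Pi\,(1-\zeta s)^r(1-\gamma s)\sum_l\frac{\omega_l}{1+sb_l},
\end{equation}
where $\gamma$ and the $\omega_l$ are smooth in $(b,\zeta)$, and $\gamma$ is homogeneous of degree one. For $\zeta=1$ the corresponding vector has $K=\alpha$, and so it has $T\leq\eta$. By homogeneity, $\gamma\geq\sum(n_l-e_l)b_l-\rho\zeta$, with equality at the starting point. So at that point
\begin{equation}\label{eq:KKT}
\partial_{b_l}\gamma=n_l-e_l,\qquad\partial_\zeta\gamma=-\rho,\qquad\partial_\zeta^2\gamma\geq0 .
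\end{equation}
We show that the last inequality fails. Put
$$\Omega(x)=\sum_l\frac{\omega_l}{x+b_l},\qquad S=\sum_l\frac{n_lb_l}{\gamma+b_l},\qquad D=r+(1+S)(1-\gamma/\zeta).$$
Each partial derivative of $P$ has $k'$ known zeros. Its constant factor is read off from~\eqref{eq:Pp} at the node that moves. This gives
\begin{equation}\label{eq:dP}
\partial_{b_l}P=\frac{\omega_l(b_l+\gamma)}{b_l(b_l+\zeta)}\cdot\frac{s(1-\zeta s)^{r+1}\Pi}{1+sb_l},\qquad
\partial_\zeta P=(1-\gamma/\zeta)\,\Omega(\zeta)\,s(1-\zeta s)^r\Pi .
\end{equation}
By~\eqref{eq:Pp}, a partial derivative $\partial\gamma$ is the value of $-\partial P'/\big(\Pi(1-\zeta s)^r\Omega(\gamma)\big)$ at $s=1/\gamma$. In particular
$$\Phi:=-\partial_\zeta\gamma=D\,\Omega(\zeta)/\Omega(\gamma).$$

Now evaluate at the starting point. Consider the following functions of $l$:
$$u=\frac1{\gamma+b},\qquad w=\frac1{1+b},\qquad v=\frac wu=1-(1-\gamma)w,\qquad\pi=\frac{\omega u}{\Omega(\gamma)} .$$
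Here $\pi$ is a probability vector. Bars and covariances refer to it. We have $\Omega(1)/\Omega(\gamma)=\bar v$, and the two equations in~\eqref{eq:KKT} become
\begin{equation}\label{eq:first}
nb=\pi(Dv+\gamma)+eb,\qquad\rho=D\bar v .
\end{equation}
Hence $S=D\bar w+\gamma\bar u+\sum ebu$. Substituting this into $\rho=D-(1-\gamma)D\bar w$, we get
$$\eta=(1-\gamma)\Big(1+\gamma\bar u+\sum ebu\Big)\geq(1-\gamma)\Big(1+\gamma u_1+\tfrac12b_1u_1\Big)\geq\tfrac32(1-\gamma).$$
So $\gamma>\frac13$.

Let dots denote $\partial_\zeta$. Compare the leading terms of $\dot P'$ at $s_l$ in~\eqref{eq:Pp} and~\eqref{eq:dP}, and use~\eqref{eq:first}. This gives
$$\frac{\dot\omega}\omega=\rho u-rw-(1-\gamma)\bar v\,\frac{nbu^2}\pi=\eta w-(1-\gamma)\bar vu^2\Big(\gamma+\frac{eb}\pi\Big).$$
Moreover
$$\dot D=\rho+\gamma(1+S)+\rho\sum nb(1+b)u^2,\qquad
\frac{\dot\Phi}\Phi=\frac{\dot D}D+\frac{\Cov(\dot\omega/\omega,v)}{\bar v}-\frac{\overline{vw}}{\bar v}-\rho\bar u .$$
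Using~\eqref{eq:first} once more, we obtain
\begin{align*}
\frac{\dot\Phi}\Phi={}&\bar v+\frac{\gamma(1+S)}D+\gamma\bar v\,\overline{w/v^2}-\bar w\\
&-\frac{1-\eta}{\bar v}\Cov(w,v)-\gamma(1-\gamma)\Cov(u^2,v)+\sum ebu^2\big[\bar v(1+b)-(1-\gamma)(v-\bar v)\big].
\end{align*}
Both covariances are at most $0$, since $v$ increases with $b$ while $u$ and $w$ decrease. As $\bar v\geq\gamma$, the square bracket is at least $\gamma(1+b)-(1-\gamma)^2b/(1+b)$, which is positive. In the first line, $S\geq D\bar w$, and $\bar v\,\overline{w/v^2}\geq\bar w/\bar v\geq\bar w$ by Jensen's inequality. Therefore
$$\dot\Phi/\Phi\geq1-(2-3\gamma)\bar w>0 .$$
This contradicts~\eqref{eq:KKT} and proves Claim~3.

\medskip
By Claims~1 and~3 and Lemma~\ref{gaffke}, $K=G$ as long as only positive coordinates move. So~\eqref{eq:m} holds. Let $y_2$ occur $a$ times. Then $m(y_1)=\lambda/2$ and $m(y_2)=\lambda(1-\frac1{2a})$. Since $\eta\geq\frac12$ and $a<k'$, we have $m(y_2)<m(0)$. Convexity of $1/m$ gives $m'(y_2)<0$. With $\tau=m(y_2)/m(y_1)$, it also gives $\tau m'(y_1)\leq m[y_1,y_2]$.

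Move $y_1$ with velocity $\tau$ and each copy of $y_2$ with velocity $-1/a$. This preserves $T$. By~\eqref{eq:dG}, the second derivative of $K$ is
$$-2\tau^2m'(y_1)+2\tau\,m[y_1,y_2]-(1+1/a)\,m'(y_2)>0 .$$
So $y$ is not a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Truncation at $2$ does not change the event, and $M$ is strictly increasing. So we may assume that $X_1\leq2$ and $\E X_1=\mu$. Put $Y_i=X_i/\mu-1$.

First let $\eta\geq\frac12$, and take $\alpha=M$. By Theorem~\ref{maxK} we may define $H_i(y)=h_y(y_i)$ for $y\in\cE$. Put $H_i(y)=0$ for $y\notin\cE$. By Lemma~\ref{sign} these functions are nonnegative and bounded on bounded sets. Since $\sum y_iW/(1+sy_i)=W'$, equation~\eqref{eq:parts} gives
\begin{equation}\label{eq:key}
\sum_iy_iH_i(y)=\mathbf 1_\cE(y)\Big(\alpha\prod_i(1+y_i)-1\Big).
\end{equation}
Fix all coordinates but the $i$th. By Lemma~\ref{exchange}, the values of $H_i$ at negative $y_i$ are at most its values at positive $y_i$. As $\E Y_i=0$, the conditional expectation of $Y_iH_i(Y)$ is nonnegative. Taking expectations in~\eqref{eq:key}, we get
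$$\Pr(Y\in\cE)\leq\alpha\,\E\prod(1+Y_i)=\alpha .$$

Suppose that equality holds. Then almost every $Y\notin\cE$ has a coordinate $-1$, so $-1$ is an atom. Also, almost surely, $H_i(Y)$ does not change when a positive $Y_i$ is replaced by $-1$. Starting from $Y\in\cE$, replace a smallest positive coordinate by $-1$ for as long as the vector stays in $\cE$. Almost surely the final vector has $h(b_J)=0$. By Lemma~\ref{sign} it has $p=J$ and $K=M$, so it is a permutation of some $y^{(j)}$ with $q_j=M$. This applies to almost every $Y$ without a coordinate $-1$. Hence $Y_1$ takes only the value $-1$ and values $\beta_j$ with $q_j=M$.

For such a $j\geq2$, let $v$ be $y^{(j)}$ with one $\beta_j$ removed. If $x>\beta_j$, then $K_1(x,v)<M$ by~\eqref{eq:K1}, and so
\begin{equation}\label{eq:strict}
H_1(x,v)>0=H_1(-1,v).
\end{equation}
Thus only one $\beta_j$ is an atom, as required. Conversely, the stated laws attain $M$.

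For $\eta<\frac12$ we use thinning, as in~\cite{CSW}. Let $\mu_0=1/(k-\frac12)$. Keep each $X_i$ with probability $\mu_0/\mu$, and otherwise replace it by $0$. By the case just proved and Lemma~\ref{binom}(b),
$$(\mu_0/\mu)^k\Pr(T\geq1)\leq((k-1)\mu_0)^k .$$
So $\Pr(T\geq1)\leq q_k(\mu)$, with equality only for the law on $\{0,1/c_k\}$.
\end{proof}

The last paragraph shows that $q_j=M$ with $j<k$ is possible only for $\eta>\frac12$. For the exact result we need one more inequality.

\begin{lemma}\label{strict}
Let $3\leq j<k$ and $q_j=M$. Put $u_i=\Pr(\Bin(k-1,c_j\mu)=i)$ and $\varsigma_i=2(j-\max\{i,1\})-1$. Then $u_i+\dots+u_{j-1}<\varsigma_iu_{j-1}$ for $0\leq i\leq j-2$.
\end{lemma}
\begin{proof}
Let the $Y_i$ have the extremal law on $\{-1,\beta_j\}$, and put $\phi(x)=\Pr((x,Y_2,\dots,Y_k)\in\cE)$. Average~\eqref{eq:key} over $Y_2,\dots,Y_k$. For $x=-1$ and for $x>0$ we get
$$\phi(x)\leq M(1+x)-x\,\E H_1(-1,Y_2,\dots,Y_k).$$
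Equality holds at $-1$ and at $\beta_j$, because $\E\phi(Y_1)=M$. By~\eqref{eq:strict}, the inequality is strict for $x>\beta_j$. Note that $\phi(\beta_j)-\phi(-1)=u_{j-1}$. For $i\geq1$, define $x$ by $1+x=\varsigma_i(1+\beta_j)$. Then $x$ and $i$ copies of $\beta_j$ already give a vector in $\cE$, and the assertion follows.

For $i=0$ it suffices to show that $u_0+\dots+u_{j-1}<ju_{j-1}$. If $\eta\leq1$, this holds because $u_0<u_1\leq\dots\leq u_{j-1}$. Let $\eta>1$, $p=c_j\mu$ and $X\sim\Bin(k,p)$, so that $kp<j-1$. Then
$$kp(1-p)u_{j-1}=\E(X-kp;X\geq j)\geq2q_j-\Pr(X=j)=2q_j-kp\,u_{j-1}/j .$$
Also $q_j/(1-q_j)\geq q_1/(1-q_1)\geq k\mu/2$. Hence $1-q_j\leq(j-1)(1-p+1/j)u_{j-1}$, and $u_0+\dots+u_{j-1}=1-q_j+pu_{j-1}<ju_{j-1}$.
\end{proof}

\section{The structure of large cycle-free families}\label{s:stab}

We consider a sequence of $\ckl$-free families $\cF\subseteq\binom{[n]}k$ with $\ell\to\infty$ and $n\geq(k-1)\ell$. We pass to subsequences freely.

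\begin{theorem}\label{stab}
Suppose that $|\cF|\geq(1-o(1))\max_jf_j$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[\rm(i)] For some $j\in\{1,3,\dots,k-1\}$ and some $a_j$-set $A$, we have $|\cF\triangle\cA_j(A)|=o(\ell n^{k-1})$. Moreover $\lim n/\ell>k-\frac12$. If $j\geq3$, then $\mu=\lim\ell/n>0$ and $q_j(\mu)=M(\mu)$.
\item[\rm(ii)] We have $\lim n/\ell<k$, and for some $a_k$-set $A$ the family $\cF$ differs from $\binom Ak\cup\binom{[n]\setminus A}k$ in $o(n^k)$ edges.
\end{enumerate}
\end{theorem}

The first step is a fractional form of the connected matching method, which was applied to linear cycles in~\cite{Hax}.

\begin{lemma}\label{cover}
Let $n/\ell$ be bounded and $\ckl\not\subseteq\cF$. After deleting $o(n^k)$ edges, we can give the vertices weights in $[0,2]$ so that each component has total weight at most $(1+o(1))\ell$, and the weights on each edge satisfy $T\geq1$.
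\end{lemma}
\begin{proof}
Fix $0<\e\ll\delta\ll1$. The weak regularity lemma~\cite{Chung} partitions all but $\e n$ vertices into a bounded number of clusters of equal size $N\leq\e n$, so that all but an $\e$-fraction of the $k$-tuples of clusters are {\it regular}. This means that passing to subsets of size at least $\e N$ changes the density by at most $\e$. Keep only the edges in regular tuples of density at least $\delta$. These tuples form the reduced $k$-graph. Consider one of its components.

A {\it step} is a tuple with two marked clusters. It puts load $\frac12$ on each marked cluster and load $1$ on each of its other clusters. Suppose first that there is no fractional packing of steps of total weight $\ell$ with all loads at most $(1-3\delta)N$. Then linear programming duality gives weights with $T\geq1$ on all tuples, and with total vertex weight at most $\ell/(1-3\delta)$. They may be truncated at $2$. Since $\delta$ is arbitrary, it remains to show that such a packing would yield $\ckl$.

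Take a closed walk of bounded length that uses every step, passing from one marked cluster to the other. We can give its length the parity of $\ell$, since each tuple contains a triangle. Add back-and-forth moves according to the packing. We get a closed walk of length $\ell$ with loads at most $(1-2\delta)N$, and we embed the cycle along it.

Choose a first joint whose link has density at least $\delta/2$ in both the first and the last tuple. In the last tuple, reserve $\sqrt\e N$ edges through it that are otherwise disjoint. At least $\delta N$ vertices of each cluster will always be unused and unreserved. Suppose that the link of the current joint has density at least $\delta/3$ on these vertices. By regularity, all but $\e N$ candidates for the next joint have link density at least $\delta/2$ on the available vertices of the next tuple. So we can continue to one of them. For the last joint we allow only the vertices of the reserved edges, and the cycle closes.
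\end{proof}

\begin{lemma}\label{low}
For each $\delta>0$ there is $\e>0$ such that the following holds when $\ell$ and $n/\ell$ are large. A $\ckl$-free $k$-graph on $[n]$ with maximum degree at most $\e n^{k-1}$ has at most $\delta\ell n^{k-1}$ edges.
\end{lemma}
\begin{proof}
Otherwise there is a $(\delta\ell/2)$-full subfamily $\cG$ with at least $\delta\ell n^{k-1}/2$ edges. Let $c=\delta/(4k)$. Call a vertex {\it rich} if it shares an edge of $\cG$ with at least $cn$ vertices. The edges with at most one rich vertex have a shadow of size at most $cn^{k-1}$. So by Proposition~\ref{full}(c), at least $\delta\ell n^{k-1}/4$ edges have two rich vertices.

Let $R$ be a uniformly random subset of $[n]$. Join $x$ and $y$ in a graph $\Gamma$ if $R$ contains $\sqrt\ell$ disjoint sets that complete $\{x,y\}$ to an edge. By Proposition~\ref{full}(b), each pair lying in an edge is joined with probability $1-o(1)$. So we can fix $R$ such that at least $3\delta'\ell n^{k-1}$ edges avoid $R$ and contain two vertices of $\Gamma$-degree at least $cn/2$. Here $\delta'=\delta'(\delta)>0$.

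Fix an even $q\geq k/\delta'$, and put $L=\lfloor\ell/q\rfloor-2$. After any $\delta'\ell/\e$ vertices are deleted, these edges still contain a nonempty $\delta'\ell$-full family. So they contain vertices $x,y$ of $\Gamma$-degree at least $cn/2$ that are joined by a path of length $L$ and by one of length $L+1$. Taking $\e$ small, we obtain any prescribed number of disjoint such configurations.

Among any $4/c$ vertices of degree at least $cn/2$, two have $c'n$ common neighbours, where $c'=c'(c)>0$. By Ramsey's theorem we find $q$ configurations in which every two $x$'s, and also every two $y$'s, have this property. Join them cyclically by paths of length two in $\Gamma$, and expand these $2q$ pairs disjointly into $R$. Choosing between the lengths $L$ and $L+1$, we get $\ckl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
{\it Case 1: $n/\ell\to\infty$.} Fix $\delta>0$, and take $\e$ from Lemma~\ref{low}. Let $L$ be the set of vertices of degree more than $\e n^{k-1}$. By Proposition~\ref{full}(c), $|L|=O(\ell/\e)$. By Lemma~\ref{low}, the link densities of the vertices in $L$ add up to at least $(\frac12-O(\delta))\ell$.

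Choose a random set $R$ of $\ell/(\delta^2\e)$ vertices outside $L$. The density of a link on $R$ has variance $O(1/\ell)$. So for some $R$, restricting the links to $R$ changes their densities by $o(\ell)$ in total. Apply Lemma~\ref{cover} to the family induced on $L\cup R$.

In each component, at most $2\delta\e|R|$ vertices have weight above $\delta$. If $v\in L$ has weight below $2-2k\delta$, every edge through $v$ contains another vertex of weight above $\delta$. So such $v$ contribute only $O(\delta\ell)$ to the sum of the densities. Each component contains at most $(\frac12+O(\delta))\ell$ other vertices of $L$. Each of them contributes at most $\xi^{k-1}$, where $\xi$ is the fraction of $R$ lying in the component. Hence one component has $\xi\geq1-O(\delta)$, and at most $(\frac12+O(\delta))\ell$ vertices account for all but $O(\delta\ell)$ of the sum. Letting $\delta\to0$, we get (i) with $j=1$.

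\smallskip
{\it Case 2: $n/\ell\to x<\infty$.} For $z\geq k-1$ put
$$\varphi_j(z)=z^kq_j(1/z)=\sum_{i\geq j}\binom kic_j^i(z-c_j)^{k-i},\qquad\psi=\max_{j<k}\varphi_j,\qquad\chi(z)=(k-1)^k+(z-k+1)^k.$$
Let $\varphi(z)=\max\{\psi(z),(k-1)^k\}$ for $z\geq k-1$, and $\varphi(z)=z^k$ for $z\leq k-1$. Let the components given by Lemma~\ref{cover} have $(x_i+o(1))\ell$ vertices, where $x_1\geq x_2\geq\cdots$. Apply Theorem~\ref{ineq} to the weights of $k$ random vertices of each component. This gives $|\cF|\leq\big(\sum\varphi(x_i)+o(1)\big)\ell^k/k!$. By the hypothesis and Lemma~\ref{binom}(a),
\begin{equation}\label{eq:lower}
\sum\varphi(x_i)\geq\psi(x),\qquad\text{and}\qquad\sum\varphi(x_i)\geq\chi(x)\ \text{ if }x<k .
\end{equation}
We have $\varphi_1>\chi$ on $[k,k+1]$. Indeed, both are convex, $\varphi_1(k)\geq(1-e^{-1/2})k^k>\chi(k)$, and $\varphi_1'(k)\geq\binom k2(k-\frac12)^{k-2}>2^k-1=\chi(k+1)-\chi(k)$.

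Suppose that $x_1<x$. The function $\psi(z)/z$ is strictly increasing, as one sees by combining the terms $i=k-1$ and $i=k$ of $\varphi_j$. At $z=k+1$ it is at least $(1-e^{-3/8})(k+1)^{k-1}>(k-1)^{k-1}$. So $x\geq k+1$ would give $\sum\varphi(x_i)<\psi(x)$, and therefore $x<k+1$. If $x_1>k-1$, strict convexity in $x_1$ gives
$$\sum\varphi(x_i)\leq\varphi(x_1)+(x-x_1)^k<\max\{\chi(x),\psi(x)\},$$
contrary to~\eqref{eq:lower}. So $x_1\leq k-1$, and $\sum\varphi(x_i)=\sum x_i^k\leq\chi(x)$. Now~\eqref{eq:lower} forces $x<k$, $x_1=k-1$ and $x_2=x-k+1$, and (ii) follows. It also follows if $x_1=x=k-1$.

It remains to consider $x_1=x>k-1$. Then $\varphi(x)>(k-1)^k$ by~\eqref{eq:lower}. As in~\cite{CSW}, take a weak limit of the weight distributions. The set $\{T\geq1\}$ is closed, so the limit attains equality in Theorem~\ref{ineq} with $\mu=1/x$. It is therefore supported on $\{0,1/c_j\}$, where $q_j=M$ and $j\notin\{2,k\}$. All but $o(n^k)$ edges contain $j$ vertices of weight close to $1/c_j$, and (i) follows.
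\end{proof}

\section{Proof of the main result}\label{s:proof}

The lower bounds were given in Section~\ref{s:con}. For the upper bound, consider a sequence of $\ckl$-free families with $\ell\to\infty$ and $|\cF|\geq\max_jf_j$. It suffices to show that $\cF$ is eventually of one of the listed types, along the subsequence given by Theorem~\ref{stab}. Let the error in that theorem be at most $\theta\ell n^{k-1}$, where $1/\ell\leq\theta\to0$. Put $\delta=\theta^{1/3}$ and $\e=\theta^{1/4}$.

We use the local lemma for independent uniformly random injections~\cite{LS,HS}. Suppose that each bad event prescribes the images of some points. Suppose also that, for each bad event, the events sharing a point or an image with it have total probability at most $\frac14$. Then with positive probability no bad event occurs.

\begin{lemma}\label{complete}
Let $1\leq j\leq k$. Let $A',B'$ be disjoint sets of size at least $\ell/3$, except that $B'=\emptyset$ if $j=k$. Call a $k$-set {\em standard} if it has $j$ vertices in $A'$ and $k-j$ in $B'$. Suppose that for each vertex, all but an $o(1)$-fraction of the standard sets through it are in $\cF$.

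Let some subpaths of $\ckl$ be embedded in $\cF$, using $o(\ell)$ vertices of $A'\cup B'$. Let the other vertices of $\ckl$ be assigned to $A'$ or $B'$, without exceeding the numbers of unused vertices. If each remaining edge is assigned as a standard set and has at most one embedded vertex, then $\ckl\subseteq\cF$.
\end{lemma}
\begin{proof}
Inject the remaining vertices at random into the unused parts of $A'$ and $B'$. A bad event maps a given remaining edge onto a given non-edge in a given way. The events belonging to one edge have total probability $o(1)$. Consider the events having a given vertex as an image. An edge with no embedded vertex contributes $o(1/\ell)$, and each of the $o(\ell)$ other edges contributes $O(1/\ell)$. So the local lemma applies.
\end{proof}

\subsection*{Case (i) of Theorem~\ref{stab}}

Let $\deg_i(v)$ count the edges through $v$ with exactly $i$ other vertices in $A$. Put $N_i=\binom{a_j}i\binom{n-a_j}{k-1-i}$. Then $N_i=\Theta(n^{k-1})$ for $i<j$, and $N_j=\Theta(\ell n^{k-2})$. The {\it level} of $v$ is the least $i<j$ with $\deg_i(v)\geq\delta n^{k-1}$, if there is one. Define
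\begin{align*}
A'&=\{v:\ v\text{ has level }j-1\text{ and }\deg_{j-1}(v)\geq(1-\e)N_{j-1}\},\\
H&=\{v\notin A':\ v\text{ has a level}\},\\
Z&=\{v\notin A':\ \deg_j(v)<(1-\e)N_j\},\qquad B'=[n]\setminus(A'\cup Z).
\end{align*}
Then $|A\triangle A'|$ and $|H|$ are $O(\delta^2\ell)$, and $|Z|=O(\delta^2n)$. So $A'$ and $B'$ satisfy the first hypotheses of Lemma~\ref{complete}. Put $d=a_j-|A'|$.

Take disjoint paths with $o(\ell)$ vertices in total and with ends in $A'\cup B'$. We try to join them cyclically by paths of standard edges. Since $\lim n/\ell>k-\frac12$, there is enough room in $B'$.

Let $j\geq3$, and put all new joints in $A'$. Define the {\it saving} of a given path of length $m$ as $(j-1)m-1-i$, where $i$ counts its vertices in $A'$ other than the ends. The number of vertices of $A'$ that the cycle needs is $(j-1)\ell$ minus the total saving. So by Lemma~\ref{complete},
\begin{equation}\label{eq:save}
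\text{the total saving is at most }d .
\end{equation}
For $j=1$, take the given paths to avoid $A'$, and let the new joints alternate between $A'$ and $B'$. Each vertex of $A'$ then serves two new edges, except that one vertex serves a single edge if parity requires it. Hence
\begin{equation}\label{eq:save1}
\text{the total length is at most $2d$ for odd $\ell$, and at most $2d+1$ for even $\ell$.}
\end{equation}
In both cases $d\geq0$.

Let $\cB=\cF\setminus\cA_j(A')$. Let $\cB_1$ consist of those $F\in\cB$ that contain a vertex of $H$ of level at most $|F\cap A'|$. Let $\cB_2$ consist of the other members of $\cB$ having at least two vertices outside $Z$, and let $\cB_3$ be the rest. We estimate these in turn.

For each $v\in H$, of level $i$, greedily choose two edges meeting only in $v$. Each is to have $i$ vertices in $A'$ and its remaining vertices in $B'\setminus H$. We can make these paths disjoint. For $j\geq3$, such a path has saving $\varsigma_i$ as in Lemma~\ref{strict}, with $\varsigma_{j-1}=1$. For $j=1$ put $\varsigma_0=1$. By~\eqref{eq:save} and~\eqref{eq:save1}, these numbers add up to at most $d$. The vertex $v$ accounts for at most $(1-\e/2)\varsigma_iN_{j-1}$ members of $\cB_1$. This follows from $v\notin A'$ if $i=j-1$, and from Lemma~\ref{strict} otherwise. Hence
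$$|\cB_1|\leq(1-\e/2)\,dN_{j-1}.$$

By the definition of levels, $\cB_2$ has maximum degree $O(\delta n^{k-1})$. Each of its edges is a path of the kind considered above, and for $j\geq3$ its ends can be chosen so that its saving is at least $1$. So $\cB_2$ has no $2d+2$ disjoint edges, and $|\cB_2|=O((d+1)\delta n^{k-1})$.

We claim that $|\cB_3|=O(\delta^2|Z|N_j)$. For $j\geq3$ this follows from $|\cB_3|\leq|Z|^{k-1}n$. For $j=1$, at most $k\ell|Z|^{k-1}$ edges lie inside $Z$. The other edges of $\cB_3$ have exactly one vertex in $B'$. If they contained a nonempty $k(2d+4)$-full family, Proposition~\ref{full}(b) would give a path of length $2d+1$ with ends in $Z$. Adding one more edge at each end, we would get a path with ends in $B'$, contrary to~\eqref{eq:save1}. So there are $O((d+1)|Z|n^{k-2})$ such edges, and the claim follows.

Finally, $\Omega(\e|Z|N_j)$ members of $\cA_j(A')$ are missing from $\cF$, and $|\cA_j(A)|-|\cA_j(A')|=(1+O(\delta^2))dN_{j-1}$. Altogether,
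$$|\cF|\leq|\cA_j(A)|-\tfrac\e3dN_{j-1}-\Omega(\e|Z|N_j)+|\cB_2| .$$
Since $|\cF|\geq|\cA_j(A)|$ and $\delta=o(\e)$, we get $d=0$. Then $\cB_2=\emptyset$, unless $j=1$ and $\ell$ is even. In that case~\eqref{eq:save1} shows that any two members of $\cB_2$ share at least two vertices. The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} then gives $|\cB_2|\leq\binom{n-t-2}{k-2}$, with equality only for all $k$-sets outside $A'$ through a fixed pair. In every case $Z=\emptyset$ and $\cF$ is of type $j$.

\subsection*{Case (ii) of Theorem~\ref{stab}}

Let $n/\ell\to k-1+\eta$, where $0\leq\eta<1$. Let $A'$ consist of the vertices of $A$ lying in at least $(1-\e)N$ edges inside $A$, where $N=\binom{a_k}{k-1}$. Let $A^*\supseteq A'$ consist of all vertices $v$ lying in at least $\delta n^{k-1}$ edges that meet $A'\setminus\{v\}$. Both sets differ from $A$ in $O(\delta^2n)$ vertices. Put $B=[n]\setminus A^*$ and $d=a_k-|A^*|$.

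\medskip\noindent{\bf Claim 4.} Disjoint paths with ends in $A^*$ and with $O(\delta^2n)$ vertices in total cover at most $d$ vertices of $B$. In particular, $d\geq0$.

\smallskip
Greedily extend each end in $A^*\setminus A'$ by one edge to an end in $A'$. Cover each unused vertex of $A^*\setminus A'$ by a new path of length two with ends in $A'$. If more than $d$ vertices of $B$ are covered, the paths and $A'$ together have at least $(k-1)\ell$ vertices. Then Lemma~\ref{complete} with $j=k$ gives $\ckl$. This proves Claim~4.

\medskip
Suppose that $d=0$. By Claim~4, every edge with two vertices in $A^*$ lies inside $A^*$. A bridge on $(A^*,B)$ would have at most $(\ell+1)/2$ edges and only two vertices in $A^*$. The edges added in the proof of Claim~4 now lie inside $A^*$, so that proof applies to bridges too. Hence the edges not inside $A^*$ form a tail, and $\cF$ is of type $k$.

Suppose that $d\geq1$. Let $\cX$ be the family of edges meeting both $A^*$ and $B$. Let $m$ be the number of $k$-subsets of $B$ missing from $\cF$. We have $\binom{|B|}{k-1}\leq N/4$ and $f_k\geq\binom{a_k}k+\binom{|B|-d+1}k$. Therefore
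$$|\cF|-f_k\leq-(1-o(1))dN+(d-1)N/4+|\cX|-m .$$
We obtain a contradiction once we show that
\begin{equation}\label{eq:X}
|\cX|\leq\big(\tfrac d2+\tfrac14+o(d)\big)N+m .
\end{equation}
By the definition of $A^*$, each vertex of $B$ lies in $O(\delta n^{k-1})$ members of $\cX$.

If $\eta=0$, then $|B|=o(n)$, and every vertex lies in $o(N)$ members of $\cX$. Take a maximal family of disjoint paths, each being a bridge of length two or a member of $\cX$ with two vertices in $A^*$. By Claim~4 it has at most $d$ members. So its vertices meet $o(dN)$ members of $\cX$. The bound~\eqref{eq:tail} used only bridges of length two, so it shows that $o(N)$ members remain.

If $\eta>0$, let $Z$ consist of the vertices of $B$ that miss an $\e$-fraction of the $k$-subsets of $B$ through them. Then $|Z|=o(n)$, and at most $m$ members of $\cX$ meet $Z$. Any two vertices of $B\setminus Z$ are the ends of a path of length $d+2$ in $B$ that otherwise avoids any $2k$ given vertices. To see this, build $d$ edges greedily and close as in the proof of Proposition~\ref{tail}. By Claim~4, the members of $\cX$ avoiding $Z$ therefore form an intersecting family. An intersecting family without a common vertex has $O(n^{k-2})$ members. So we may assume that they all contain one vertex $v$, and that $v\in A^*$.

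At most $N/4$ of these edges lie in $B\cup\{v\}$. For each $i$, at most $(1+o(1))N$ of them have exactly $i$ vertices in $B$, since $\eta<1$. Suppose that $1\leq i\leq k-2$ and that at least $\delta n^{k-1}$ of them have exactly $i$ vertices in $B$. Then two of these meet only in $v$, and they form a path with ends in $A^*$. So $2i\leq d$ by Claim~4. This proves~\eqref{eq:X} and completes the proof of Theorem~\ref{main}.\qed

\section{Stability and concluding remarks}

Theorem~\ref{stab} is a stability version of Theorem~\ref{main}. It holds throughout the range of $n$, including the points where two types have the same density.

Two questions remain. First, our proof gives no explicit $\ell_0(k)$, and we do not know whether $\ell_0$ can be taken independent of $k$. Some restriction is necessary, since the formula fails for $(k,\ell)=(3,4)$~\cite{KMV}. Second, for $b=n-a_k=O(\sqrt\ell)$ we have reduced $\ex_k(n,\ckl)$ exactly to $g(a_k,b)$, but we have not evaluated $g$ in closed form. By Proposition~\ref{tail}, $g(a,b)/a\to\sigma(b)$ as $a\to\infty$. So a closed formula for all $n$ would include a solution of the Erd\H{o}s--S\'os problem on singleton intersections for every size of the ground set.

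\end{document}
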